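\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\sVect{\operatorname{sVec}}
\newcommand\one{\mathbf 1}
\newcommand\ZZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
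\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
\newcommand\Spr{\mathcal S_{\mathrm{pr}}}

\begin{document}
\title[Braided categories of square-free dimension]{Twists and braided tensor categories of square-free dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We study the distribution of the twist among the blocks of a braided finite
tensor category in characteristic zero. As an application we show that such a category is
semisimple whenever its Frobenius--Perron dimension is a square-free integer. No fiber functor
or ribbon structure is assumed. We also show that every finite tensor category of prime
dimension, braided or not, is semisimple.
\end{abstract}

\maketitle

\section{Introduction and main results}

The modules over a finite dimensional quasitriangular Hopf algebra form a braided finite tensor
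category with a fiber functor. Many braided finite tensor categories have no fiber functor.
Those whose objects have integer Frobenius--Perron dimension are the module categories of
quasitriangular quasi-Hopf algebras. This paper is concerned with the extent to which the
dimension of such a category forces it to be semisimple. The ground field $k$ is algebraically
closed and has characteristic zero.

\smallbreak The subject goes back to a question of Andruskiewitsch \cite[Question 6.5]{A}.

\begin{question}\label{question} Is every Hopf algebra of square-free dimension over $k$
semisimple? \end{question}

The answer is yes in prime dimension \cite{Z} and, by recent work of Zhen, Liu and Yu, in
dimension $pq$ \cite{ZLY}. Natale proved that a quasitriangular Hopf algebra of odd square-free
dimension is a group algebra \cite[Theorem 1.2]{N}; another proof of its semisimplicity is in
\cite{WZ}. Bao, Yu and Zheng removed the assumption of oddness \cite{BYZ}. In categorical terms,
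they showed that a braided finite tensor category of square-free dimension is semisimple
\emph{provided it has a fiber functor}. These proofs use the Hopf subalgebras spanned by the
tensorands of the $R$-matrix, which have no counterpart without a fiber functor. In another
direction, Brugui\`eres and Natale described the braided categories of odd square-free
dimension without assuming a fiber functor, but \emph{assuming semisimplicity} \cite{BN}.

Our main result needs neither assumption.

\begin{theorem}\label{main} Let $\cC$ be a braided finite tensor category over $k$. If
$\FPdim \cC$ is a square-free integer, then $\cC$ is semisimple. \end{theorem}

\begin{corollary}\label{quasi} Every quasitriangular quasi-Hopf algebra of square-free dimension
is semisimple. Every braided finite tensor category over $\mathbb C$ of odd square-free
dimension is tensor equivalent to $\Rep G$ for a finite group $G$. \end{corollary}

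The second assertion combines Theorem \ref{main} with \cite{BN}. It fails in even dimension,
since $\Vect_{\ZZ/2}^\omega$ with nontrivial $\omega$ is braided and has no fiber functor.

\smallbreak One would like to dispense with the braiding as well, which would answer Question
\ref{question}. We have not achieved this in general. We can do it in prime dimension, where
partial results were obtained by Etingof \cite{E2}.

\begin{theorem}\label{prime} A finite tensor category over $k$ whose Frobenius--Perron
dimension is a prime $p$ is semisimple. Hence it is equivalent to $\Vect_{\ZZ/p}^\omega$ for
some $3$-cocycle $\omega$. \end{theorem}

Theorem \ref{main} is deduced from Theorem \ref{blocks}, which holds in arbitrary dimension and
produces a small union of blocks. Its proof uses an action of the modular group on diagrams
drawn on a torus, and several of the ideas come from earlier work. The invariance of
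projective characters under the modular group was proved for factorizable ribbon Hopf algebras
and categories in \cite{CW, GR}. We need it without a ribbon structure, and obtain it from a
symmetry of iterated traces in the spirit of \cite{BZN}. The Galois argument for the congruence
property follows the semisimple theory of \cite{SZ, NS}, and the congruence modulo $p$ is the
one behind the Cauchy theorem of \cite{KSZ}. The counting argument with Newton's identities in
the proof of Theorem \ref{prime} is adapted from \cite{ZLY}.

\medbreak Section \ref{covers} collects general facts and recalls the pivotal cover. Section
\ref{torus} treats diagrams on the torus for a pivotal category. In Section \ref{twist} we add a
braiding and prove Theorem \ref{blocks}. Theorems \ref{main} and \ref{prime} are proved in
Section \ref{application}.

\subsection{Preliminaries and notation} Our references for finite tensor categories are
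\cite{EO, EGNO}. Tensor subcategories are full and closed under subquotients. We write $d(V)$
for the Frobenius--Perron dimension of an object and $P_V$ for the projective cover of a simple
object $V$. Thus $\FPdim \cC = \sum_V d(V)d(P_V)$, the sum running over the simple objects. The
category is \emph{integral} if all $d(V)$ are integers. The Grothendieck ring tensored with $k$
is denoted $\Gr(\cC)$. Associativity constraints are suppressed, and in a pivotal category we
identify $V^{**}$ with $V$.

\section{Finite tensor categories and pivotal covers}\label{covers}

Let $\cC$ be a finite tensor category. We shall use the following facts, for which see
\cite[Chapters 4, 6, 7]{EGNO}.

\begin{itemize}
\item[(T1)] Projective objects are injective, and are stable under duals and under tensoring
with any object. The category is semisimple if and only if $\one$ is projective. Moreover
$\Ext^1(\one, \one) = 0$.

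\item[(T2)] If $\cC$ is integral, the \emph{regular object}
$R = \bigoplus_V P_V^{\oplus d(V)}$ satisfies $d(R) = \FPdim \cC$, $\dim \Hom(R, X) = d(X)$ and
$X \otimes R \simeq R \otimes X \simeq R^{\oplus d(X)}$ for all $X$.

\item[(T3)] If $\mathcal D \subseteq \cC$ is a tensor subcategory, then
$\FPdim \cC/\FPdim \mathcal D$ is an algebraic integer, equal to $1$ only if $\mathcal D = \cC$.

\item[(T4)] A surjective tensor functor takes projectives to projectives.

\item[(T5)] The center $\cZ(\cC)$ is a braided finite tensor category. The forgetful functor
has a left adjoint $L$, and $d(L(\one)) = \FPdim \cC$.
\end{itemize}

We also need that every tensor subcategory of $\cZ(\cC)$ equals its double centralizer. This
is a result of Shimizu \cite[Section 4]{Sh2}, valid in any non-degenerate braided finite tensor
category.

\begin{lemma}\label{integral} Suppose $\FPdim \cC$ is an integer. Then the objects of integer
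dimension form a tensor subcategory $\cC_{\mathrm{int}}$, which contains $P_\one$. \end{lemma}

\begin{proof} Every Galois conjugate of $d(V)$ has absolute value at most $d(V)$. Hence, if
$d(X)$ is rational, the dimension of each composition factor of $X$ is fixed by the Galois
group, and is an integer. This gives the first claim. For the second, take
$X = \bigoplus_V P_V \otimes V^*$, which has dimension $\FPdim \cC$ and contains $P_\one$.
\end{proof}

\medbreak By \cite{ENO1}, the functor $V \mapsto V^{****}$ is monoidally isomorphic to
conjugation by a distinguished invertible object. If this object is trivial, or if $\cC$ is
braided, we obtain a monoidal isomorphism $\delta: \id \to (-)^{****}$. Then $(-)^{**}$ generates
an action of $\ZZ/2$. The equivariantization $\cB$ is called the \emph{pivotal cover} of $\cC$;
compare \cite[Remark 3.1]{ENO2}. Its objects are the pairs $(V, \phi: V \to V^{**})$ with
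$\phi^{**}\phi = \delta_V$, and the maps $\phi$ define a pivotal structure. We have
$\FPdim \cB = 2\FPdim \cC$.

Let $\sigma = (\one, -1) \in \cB$. If $V \in \cC$ is simple and $V \simeq V^{**}$, then $V$ has
two lifts to $\cB$. They are exchanged by $\sigma \otimes -$, and their projective covers lift
$P_V$. Otherwise $V \oplus V^{**}$ has a single simple lift. If $\cC$ is braided, then so are
$\cB$ and the forgetful functor, and only the first case occurs.

\medbreak A braided pivotal category has a \emph{twist} $\theta$. This is a natural automorphism
of the identity with
$\theta_{X \otimes Y} = c_{Y,X}c_{X,Y}(\theta_X \otimes \theta_Y)$. On an indecomposable object
$X$ it has a single eigenvalue, which we also denote by $\theta_X$.

\begin{lemma}\label{vafa} In a braided pivotal finite tensor category the eigenvalues of the
twist are roots of unity. \end{lemma}

\begin{proof} By \cite{E1}, the eigenvalues of $c_{Y,X}c_{X,Y}$ are roots of unity. So the
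classes of the $\theta_V$, for $V$ simple, form a finite multiplicatively closed subset of
$k^\times$ modulo roots of unity. This group is torsion-free. \end{proof}

\section{Diagrams on the torus}\label{torus}

\emph{In this section $\cB$ is an integral pivotal finite tensor category, $R$ is its regular
object, and $\cZ = \cZ(\cB)$.} We write half-braidings in the form
$X \otimes Y \to Y \otimes X$, for $Y \in \cZ$ and $X \in \cB$. Recall that
$L(A) = \int^M M \otimes A \otimes M^*$.

\medbreak Let $\cS$ be the string-net space of the oriented torus $\mathbb R^2/\ZZ^2$; see
\cite{Ki, MSWY}. It is spanned by the $\cB$-labelled graphs on the torus, modulo isotopy and the
linear relations that hold in $\cB$ inside a disc. Let $\Spr \subseteq \cS$ be the span of the
graphs having an edge with projective label. The group $\SL_2(\ZZ)$ acts on $\cS$ and preserves
$\Spr$. Put $\lambda = (1,0)$ and $\mu = (0,1)$, regarded as column vectors, and
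$$S = \begin{pmatrix} 0 & -1 \\ 1 & 0\end{pmatrix}, \qquad
T = \begin{pmatrix} 1 & 0 \\ 1 & 1\end{pmatrix}, \qquad
U = \begin{pmatrix} 1 & 1 \\ 0 & 1\end{pmatrix} = ST^{-1}S^{-1}.$$
For $V \in \cB$ and a primitive vector $v \in \ZZ^2$, let $V_v \in \cS$ be the simple loop of
class $v$ labelled by $V$. It is additive in $V$ with respect to direct sums, and
$\gamma V_v = V_{\gamma v}$.

Cutting the torus into a square presents any $x \in \cS$ as a triple $(A, X, \alpha)$. This is a
graph with one vertex $\alpha: A \otimes X \to X \otimes A$, an edge $A$ in the direction
$\lambda$, and an edge $X$ in the direction $\mu$. If $x \in \Spr$ we may take both $A$ and $X$
projective, by dragging a projective edge across both cuts.

The composite $A \to X \otimes A \otimes X^* \to L(A)$, in which the first arrow is a mate of
$\alpha$, defines an endomorphism $\hat x \in \End_\cZ(L(A))$. More generally, graphs on an
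annulus define morphisms $L(A) \to L(A')$, and gluing corresponds to composition. For
$Y \in \cZ$ and $y = (P, Q, \beta) \in \cS$ we put
\begin{align*}
x(Y) &= \Tr\big(h \mapsto h\hat x\big) &&\text{on } \Hom_\cZ(L(A), Y) = \Hom_\cB(A, Y), \\
\tau(x, y) &= \Tr\big(h \mapsto \hat y h \hat x\big) &&\text{on } \Hom_\cZ(L(A), L(P)).
\end{align*}
By cyclicity of the trace these numbers do not depend on the cuts. They are therefore linear
functions of $x, y \in \cS$.

The full rotation of the annulus acts on $\Hom_\cB(A, Y)$ through the twist of $Y$. Thus, when
the twist has a single eigenvalue on $Y$,
\begin{equation}\label{Tx} (Tx)(Y) = \theta_Y\, x(Y). \end{equation}

To describe the action of $S$ we use a lemma of linear algebra. For a functor $F: \cB \to \cB$,
put $\mathcal T(F) = \int^M \Hom(M, FM)$.

\begin{lemma}\label{traces} Let $F, G: \cB \to \cB$ be exact linear functors all of whose
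values are projective. Let $\kappa: GF \to FG$ be a natural transformation. Let $F^\vee$ be the
left adjoint of $F$, and $\kappa^\vee: F^\vee G \to GF^\vee$ the mate of $\kappa$. Then the
operators
$$h \mapsto \kappa \circ G(h) \ \text{ on } \mathcal T(F), \qquad
h' \mapsto \kappa^\vee \circ F^\vee(h') \ \text{ on } \mathcal T(G)$$
have the same trace. \end{lemma}

\begin{proof} Identify $\cB$ with the modules over a finite dimensional algebra $\Lambda$. Then
$F = J \otimes_\Lambda -$ for a bimodule $J$ that is projective as a right module. For simple
left and right modules $V$ and $V'$, and $i > 0$, we have
$$\Tor_i^{\Lambda \otimes \Lambda^{\mathrm{op}}}(J, V \otimes V') = \Tor_i^\Lambda(V', FV) = 0.$$
So $J$ is a projective bimodule. Hence $F$ is a direct sum of functors
$\Hom(P_1, -) \otimes P_2$ with $P_1, P_2$ projective, and likewise for $G$.

Both traces are sums over the diagonal blocks of $\kappa$. We may thus assume
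$F = \Hom(P_1, -) \otimes P_2$ and $G = \Hom(P_3, -) \otimes P_4$. Then
$$\mathcal T(F) = \Hom(P_1, P_2), \quad \mathcal T(G) = \Hom(P_3, P_4), \quad
F^\vee = \Hom(-, P_2)^* \otimes P_1.$$
By the Yoneda lemma, $\kappa$ is a sum of transformations
\begin{align*}
\Hom(P_1, M) \otimes \Hom(P_3, P_2) \otimes P_4 &\to
\Hom(P_3, M) \otimes \Hom(P_1, P_4) \otimes P_2, \\
f \otimes f' \otimes t &\mapsto \xi(f')\, fa \otimes b \otimes c(t),
\end{align*}
with $a: P_3 \to P_1$, $b: P_1 \to P_4$, $c: P_4 \to P_2$ and $\xi \in \Hom(P_3, P_2)^*$. For
such a transformation, the two operators are $h \mapsto \xi(ha)\, cb$ and
$h' \mapsto \xi(ch')\, ba$. Both have trace $\xi(cba)$. \end{proof}

\begin{proposition}\label{Sinv} $\tau(Sx, S^{-1}y) = \tau(x, y)$ for all $x \in \Spr$ and
$y \in \cS$. \end{proposition}

\begin{proof} Write $x = (A, X, \alpha)$ with $A, X$ projective, and $y = (P, Q, \beta)$. We omit
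the tensor product signs. Since $\Hom(A, -)$ is exact,
$$\Hom_\cZ(L(A), L(P)) = \Hom_\cB(A, L(P)) = \int^M \Hom(AM, MP).$$
The operator defining $\tau(x,y)$ sends $h: AM \to MP$ to the composite
$$A(XMQ) \overset{\alpha}\to XAMQ \overset{h}\to XMPQ \overset{\beta}\to (XMQ)P.$$
This is the first operator in Lemma \ref{traces}, for $F(M) = A^*MP$ and $G(M) = XMQ$, with
$\kappa$ formed from a mate of $\alpha$ and from $\beta$.

Here $F^\vee(M) = AMP^*$, and $\kappa^\vee$ is formed from $\alpha$ and a mate of $\beta$. So the
second operator is the one defining $\tau(x', y')$, where $x' = (X^*, A, \alpha')$ and
$y' = (Q, P^*, \beta')$, the vertices $\alpha'$ and $\beta'$ being mates of $\alpha$ and $\beta$.
These graphs are $Sx$ and $S^{-1}y$. \end{proof}

Fix a positive integer $n$, divisible by $4\FPdim \cB$, such that $\theta_Y^n = 1$ for all simple
$Y \in \cZ$. It exists by Lemma \ref{vafa}. Let
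$$\cN = \{x \in \Spr : x(Y) = 0 \text{ for all projective } Y \in \cZ\}.$$

\begin{corollary}\label{Nstable} The subspace $\cN$ is stable under $\SL_2(\ZZ)$. The elements
$T^n$ and $U^n$ act trivially on $\Spr/\cN$. \end{corollary}

\begin{proof} We claim that $x \in \Spr$ lies in $\cN$ if and only if $\tau(x, \Spr) = 0$. If $P$
is projective, so is $L(P)$. The number $\tau(x,y)$ is then a linear combination of the values of
$x$ on the generalized eigenspaces of $\hat y$, which are projective.

Conversely, a projective $Y \in \cZ$ is a direct summand of some $L(P)$ with $P$ projective. The
map $Q \otimes P \otimes Q^* \to L(P)$ is onto when $Q$ is a projective generator. So every
endomorphism of $L(P)$ has the form $\hat y$ with $y \in \Spr$. Taking the idempotent that defines
$Y$ gives $\tau(x,y) = x(Y)$, and the claim follows.

Now $\cN$ is stable under $S$ by Proposition \ref{Sinv}. By \eqref{Tx} it is stable under $T$,
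and $T^n$ acts trivially on the quotient. Finally, $U^n$ is conjugate to $T^{-n}$. \end{proof}

\begin{proposition}\label{congruence} Let $v = (m,l)$ be a primitive vector.
\begin{itemize}
\item[(i)] The class of $R_v$ in $\Spr/\cN$ depends only on the image of $v$ in
$\mathbb P^1(\ZZ/n)$.
\item[(ii)] Suppose $m > 0$, and let $p$ be a prime dividing both $m$ and $\FPdim \cB$. Then
$R_v(Y)^p/p$ is an algebraic integer for every $Y \in \cZ$.
\end{itemize} \end{proposition}

\begin{proof} For $m > 0$, let $\varrho$ be the operator on $\Hom_\cB(R^{\otimes m}, Y)$ given by
the annulus that moves each of $m$ parallel strands one step forward. Then
$R_{(m,l)}(Y) = \Tr \varrho^l$. Since $\varrho^m$ is the full rotation, the eigenvalues of
$\varrho$ are $mn$-th roots of unity.

(i) By Corollary \ref{Nstable} it suffices to show that $R_{(m,l)} \equiv R_\mu$ modulo $\cN$
when $n$ divides $m$. Applying a power of $U^n$, we may assume $m > 0$. For the same reason
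$R_{(m,1)} \equiv R_\mu$.

By (T2), $\hat R_\mu^2 = (\FPdim \cB)\hat R_\mu$ in $\End_\cZ(L(\one))$, so $R_\mu(Y)$ is an
integer. Thus $\Tr \varrho = R_\mu(Y)$ is an integer for $Y$ projective. As $l$ is prime to $mn$,
the number $\Tr \varrho^l$ is a Galois conjugate of $\Tr \varrho$, and hence equals it.

(ii) In the ring of algebraic integers, $(\Tr \varrho^l)^p \equiv \Tr \varrho^{lp}$ modulo $p$.
Grouping the strands in bundles of $p$ and using (T2), we get
$$\Tr \varrho^{lp} = (R^{\otimes p})_{(m/p,\, l)}(Y) = (\FPdim \cB)^{p-1} R_{(m/p,\, l)}(Y).$$
The last factor is a sum of roots of unity, so the right hand side is divisible by $p$.
\end{proof}

\section{Blocks arising from the twist}\label{twist}

\emph{In this section $\cC$ is an integral braided finite tensor category whose M\"uger center is
$\Vect$ or $\sVect$.} For a set $\cK$ of simple objects we define its \emph{weight} by
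$w(\cK) = \sum_{V \in \cK} d(V)d(P_V)$. Our aim is the following result.

\begin{theorem}\label{blocks} Let $s$ be the product of the odd primes dividing $\FPdim \cC$.
There exist a factorization $s = s_1s_2$ and a nonempty set $\cK$ of simple objects of $\cC$ such
that:
\begin{itemize}
\item[(i)] if $V \in \cK$, then all composition factors of $P_V$ belong to $\cK$;
\item[(ii)] $w(\cK) \leq \FPdim \cC/s_1$;
\item[(iii)] $s_2$ divides $d(P_V)$ for all $V \in \cK$.
\end{itemize} \end{theorem}

Let $\cB$ be the pivotal cover of $\cC$, and keep the notation of Section \ref{torus}. The
M\"uger center of $\cB$ consists of the objects lying over that of $\cC$. It is semisimple, and
its simple objects form a group $E$ of order $2$ or $4$. We have $c_{e,e} = -1$ for
$e \in E \setminus \{\one, \sigma\}$, and $\sigma$ fixes no simple object of $\cB$.

For $V \in \cB$, let $V_+$ and $V_-$ be the objects of $\cZ$ given by the half-braidings
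$c_{X,V}$ and $c_{V,X}^{-1}$. They form tensor subcategories $\cB_+$ and $\cB_-$, each of which is
the centralizer of the other. Their intersection is the M\"uger center of $\cB$.

\subsection{The action on the Grothendieck ring} Superposing graphs, with the braiding placed
at the crossings, makes $\cS$ an associative algebra. The subspace $\Spr$ is an ideal, and
$\SL_2(\ZZ)$ acts by algebra automorphisms.

Regard the torus as the boundary of a solid torus with meridian $\mu$ and with core labelled by
$Q \in \cB$. Then $x = (A, X, \alpha)$ defines an endomorphism $\alpha_Q$ of $A \otimes Q$, natural
in $Q$. It is the partial trace over $X$ of
$$c_{X, A \otimes Q}\,(\alpha \otimes \id_Q)\,(\id_A \otimes c_{Q,X}).$$
Let $(A \otimes Q)_\eta$ be its generalized eigenspaces, and put
$W_x[Q] = \sum_\eta \eta\, [(A \otimes Q)_\eta]$. By naturality this defines a linear operator
$W_x$ on $\Gr(\cB)$.

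For $P$ projective, write $\langle [V], P\rangle = \dim \Hom(V, P)$. These linear forms separate
the points of $\Gr(\cB)$. Under $\Hom(A, P \otimes Q^*) = \Hom(A \otimes Q, P)$, the operator
defining $x(P_+ \otimes Q^*_-)$ becomes composition with $\alpha_Q$. Hence
\begin{equation}\label{W} \langle W_x[Q], P \rangle = x(P_+ \otimes Q^*_-). \end{equation}
In particular $W_x$ depends only on $x \in \cS$.

We order the product so that in $xy$ the graph $x$ lies outside $y$. If $y = (A', X', \alpha')$,
the endomorphism attached to $xy$ is the product of $\alpha_{A' \otimes Q}$ and
$\id_A \otimes \alpha'_Q$. These commute by naturality, so $W_{xy} = W_xW_y$.

Let $\mathcal P \subseteq \Gr(\cB)$ be the span of the classes of projectives. It is stable under
all $W_x$. Let $\Theta$ be the operator on $\Gr(\cB)$ with $\Theta[V] = \theta_V[V]$ for $V$
simple. For indecomposable projectives $P$ and $Q$, the twist of $P_+ \otimes Q^*_-$ has the single
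eigenvalue $\theta_P\theta_{Q^*_-}$. Applying \eqref{Tx} to the empty graph, with $P = Q$, shows
that $\theta_{Q^*_-} = \theta_Q^{-1}$. Therefore
\begin{equation}\label{WT} W_{Tx} = \Theta W_x\Theta^{-1} \quad \text{on } \mathcal P.
\end{equation}

\medbreak For $e \in E$ the loops $e_v$ are central in $\cS$. Smoothing the crossings gives
$e_{(m,l)} = c_{e,e}^{\,ml}\, e_\lambda^m e_\mu^l$, so $e_v$ depends only on $v$ modulo $4$. Let
$\dim e$ be the categorical dimension of $e$, and put
$$z_\lambda = \frac 1{|E|}\sum_{e \in E} e_\lambda, \qquad
z_\mu = \frac 1{|E|}\sum_{e \in E} (\dim e)^{-1}e_\mu.$$
These elements are fixed by the principal congruence subgroup $\Gamma(4)$.

The double braiding with $E$ grades $\cZ$ by the characters of $E$. The trivial component $\cZ_0$
is the centralizer of $E$. For indecomposable $Y \in \cZ$ we have
\begin{equation}\label{z}
(z_\lambda x)(Y) = \frac 1{|E|}\sum_{e} x(e \otimes Y), \qquad
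(z_\mu x)(Y) = \begin{cases} x(Y), & Y \in \cZ_0, \\ 0, & Y \notin \cZ_0. \end{cases}
\end{equation}
Thus $W_{z_\mu} = \id$, while $W_{z_\lambda}$ projects $\mathcal P$ onto
$$\cH = \{u \in \mathcal P : [e]u = u \text{ for all } e \in E\}.$$
The space $\cH$ contains $[R]$ and is stable under all $W_x$.

\begin{lemma}\label{factor} The objects $P_+ \otimes Q_-$, with $P$ and $Q$ indecomposable
projective, are projective in $\cZ$. Every indecomposable projective of $\cZ_0$ is a summand of one
of them. The indecomposable summands of a given $P_+ \otimes Q_-$ lie in one $E$-orbit.
\end{lemma}

\begin{proof} The centralizer of the tensor subcategory generated by $\cB_+$ and $\cB_-$ is
$\cB_- \cap \cB_+$. By the double centralizer property, this subcategory is $\cZ_0$. So the tensor
functor $\cB \boxtimes \cB \to \cZ_0$, $P \boxtimes Q \mapsto P_+ \otimes Q_-$, is surjective. The
first two assertions follow from (T4) and (T1).

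The image of a morphism from an object of $\cB_+$ to an object of $\cB_-$ lies in their
intersection, which is semisimple. By duality,
\begin{equation}\label{hom}
\Hom_\cZ(P_+ \otimes Q_-, P'_+ \otimes Q'_-) =
\bigoplus_{e \in E}\Hom(P, P' \otimes e) \otimes \Hom(e \otimes Q, Q').
\end{equation}
Put $Y = P_+ \otimes Q_-$. In $\End_\cZ(Y)$, the tensors with a non-invertible factor span a
nilpotent ideal. The quotient has one basis element for each $e \in E$ fixing both $P$ and $Q$.
If $e = \one$ is the only such element, then $Y$ is indecomposable.

Otherwise there is exactly one such $e \neq \one$, since $\sigma$ does not fix $P$, and
$c_{e,e} = -1$. Choose isomorphisms $g: e \otimes P \to P$ and $g': e \otimes Q \to Q$, and put
$$\varepsilon = (\id_P \otimes g')(c_{e,P} \otimes \id_Q)(g^{-1} \otimes \id_Q) \in \End_\cZ(Y).$$
Then $Y$ has two indecomposable summands. They are the generalized eigenspaces of $\varepsilon$,
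for two opposite eigenvalues. Naturality of the braiding and $c_{e,e} = -1$ give
$c_{e,P}(\id_e \otimes g) = -(g \otimes \id_e)(\id_e \otimes c_{e,P})$. Hence
$$(g \otimes \id_Q)(\id_e \otimes \varepsilon) = -\varepsilon\,(g \otimes \id_Q),$$
so that $e \otimes -$ exchanges the two summands. \end{proof}

\begin{proposition}\label{action} The map $\Spr \to \End(\cH)$, $x \mapsto W_x|_\cH$, is
surjective. The rule $\gamma \cdot W_x = W_{\gamma x}$ defines an action of $\Gamma(4)$ on
$\End(\cH)$ by algebra automorphisms. \end{proposition}

\begin{proof} Let $P$ and $Q$ be projective. Realize $P_+ \otimes Q^*_-$ as the image of an
idempotent $\hat x$ with $x \in \Spr$, as in the proof of Corollary \ref{Nstable}. Then
$x(Y) = \dim \Hom_\cZ(P_+ \otimes Q^*_-, Y)$. By \eqref{W} and \eqref{hom},
$$W_xu = \langle u, Q\rangle \sum_{e \in E}[e \otimes P], \qquad u \in \cH.$$
These operators span $\End(\cH)$.

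By \eqref{W}, $W_x|_\cH = 0$ if and only if $z_\lambda z_\mu x$ vanishes on all the objects
$P_+ \otimes Q_-$ with $P$ and $Q$ projective. By \eqref{z} and Lemma \ref{factor}, this holds if
and only if $z_\lambda z_\mu x \in \cN$. The last condition is invariant under $\Gamma(4)$, by
Corollary \ref{Nstable}. \end{proof}

\subsection{A representation of the modular group} Let $n_p$ be the $p$-part of $n$, and put
$\Gamma = \Gamma(n_2) \subseteq \Gamma(4)$. Then $\Gamma/\Gamma(n)$ is the product of the groups
$G_p = \SL_2(\ZZ/n_p)$, over the odd primes $p$ dividing $n$. For each such $p$, choose an integer
$a$ congruent to $1$ modulo $n_p$ and to $0$ modulo $n/n_p$. Put
$$T_p = T^a, \qquad U_p = U^a, \qquad \Theta_p = \Theta^a.$$
The images of $T_p$ and $U_p$ generate $G_p$. Since $\theta_e^4 = 1$ for $e \in E$, the operator
$\Theta^j$ preserves $\cH$ whenever $4$ divides $j$.

Let $\Pi_v = W_{R_v}|_\cH$ and $\Pi = \Pi_\lambda$. By (T2),
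$$\Pi(u) = d(u)[R].$$
The orbit $\Omega$ of $\Pi$ under $\Gamma$ consists of the operators $\Pi_{\gamma\lambda}$. They
have rank one, being images of $\Pi$ under automorphisms of $\End(\cH)$. By Proposition
\ref{congruence} (i), Lemma \ref{factor} and \eqref{W}, the operator $\Pi_v$ depends only on the
image of $v$ in $\mathbb P^1(\ZZ/n)$. In particular $\Gamma(n)$ fixes every element of $\Omega$.

Join two elements of $\Omega$ if their product, in some order, is nonzero. Let $\Omega_0$ be the
connected component of $\Pi$, and let $D$ be the set of odd primes $p \mid n$ such that $T_p$ does
not stabilize $\Omega_0$. For a root of unity $\eta$ of odd order, let $\cK_\eta$ be the set of
simple $V \in \cB$ such that the odd part of $\theta_V$ is $\eta$.

\begin{lemma}\label{uniform} Let $n_D$ be the product of the primes in $D$. If $\zeta^{n_D} = 1$,
then $w(\cK_{\eta\zeta}) = w(\cK_\eta)$ for all $\eta$. \end{lemma}

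\begin{proof} For $j \in n_2\ZZ$, put $g_j = d(\Theta^j[R]) = \sum_\eta w(\cK_\eta)\eta^j$. By
\eqref{WT}, the product of $\Pi$ and $T^j \cdot \Pi$ is $g_j\Pi\Theta^{-j}$. So if $g_j \neq 0$,
then $T^j$ stabilizes $\Omega_0$. If moreover $p \nmid j$, then $T_p$ is congruent modulo $n$ to a
power of $T^j$, whence $p \notin D$. Thus $g_j = 0$ unless $n_D$ divides $j$. The lemma follows by
Fourier inversion. \end{proof}

Let $\Gamma' \subseteq \Gamma$ be the preimage of $G' = \prod_{p \notin D}G_p$. It stabilizes
$\Omega_0$, because each $U_p$ fixes $\Pi$. Let $\cU \subseteq \cH$ be the sum of the images of the
elements of $\Omega_0$. Let $\cU^\vee \subseteq \cH^*$ be the sum of the images of their
transposes. Then $[R] \in \cU$ and $d \in \cU^\vee$.

\begin{lemma}\label{rho} There is a linear representation $\rho$ of $\Gamma'$ on $\cH$ with the
following properties.
\begin{itemize}
\item[(i)] $\gamma \in \Gamma'$ acts on $\End(\cH)$ as conjugation by $\rho(\gamma)$.
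\item[(ii)] $\cU$ and $\cU^\vee$ are stable, and $\Gamma'$ acts on them through $G'$.
\item[(iii)] For $p \notin D$, the operator $\rho(T_p)$ is a scalar multiple of $\Theta_p$.
\item[(iv)] For $p \notin D$, there is a character $\chi_p$ of the upper triangular subgroup of
$G_p$, with $\chi_p(U_p) = 1$, such that $\rho(b)[R] = \chi_p(b)[R]$ and
$d \circ \rho(b) = \chi_p(b)\,d$ for all $b$ in this subgroup.
\end{itemize} \end{lemma}

\begin{proof} Proposition \ref{action} and the Skolem--Noether theorem give a projective
representation $\rho$ satisfying (i). It preserves $\cU$ and $\cU^\vee$. If $\gamma \in \Gamma(n)$,
then $\rho(\gamma)$ commutes with each $\Pi' \in \Omega_0$. So
$\rho(\gamma)\Pi' = \Pi'\rho(\gamma)$ is a scalar multiple of $\Pi'$. The scalar is the same for
joined elements. Hence $\rho(\gamma)$ acts on $\cU$ and on $\cU^\vee$ by one and the same scalar.

We thus have a projective representation of $G'$ on $\cU$. The Schur multiplier of
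$\SL_2(\ZZ/m)$ is trivial for odd $m$ \cite{Be}. So we can rescale the $\rho(\gamma)$ to make it
linear. Then $\rho$ is linear on $\cH$, and (ii) holds. Part (iii) follows from \eqref{WT}.

The upper triangular subgroup of $G_p$ fixes the image of $\lambda$ in $\mathbb P^1(\ZZ/n)$, and
hence fixes $\Pi$. This gives $\chi_p$. In this subgroup $U_p$ has $p$-power order and is conjugate
to $U_p^4$. So $\chi_p(U_p) = 1$ if $p \neq 3$, and $\chi_3(U_3)^3 = 1$. In the latter case we
multiply $\rho$ by a character of $\SL_2(\ZZ/3)$ to get $\chi_3(U_3) = 1$. \end{proof}

\begin{lemma}\label{dichotomy} Let $p$ be an odd prime, $G = \SL_2(\ZZ/p^r)$, and let $\chi$ be a
character of the upper triangular subgroup $B$ with $\chi(U) = 1$. Let $u \neq 0$ be a vector in a
$G$-module and $\varphi$ a linear form, with $bu = \chi(b)u$ and
$\varphi \circ b = \chi(b)\varphi$ for $b \in B$. Write $u = \sum_\eta u_\eta$ with
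$Tu_\eta = \eta u_\eta$. Suppose that $\varphi(u_\eta)$ is a positive integer whenever
$u_\eta \neq 0$. Then either $Tu = u$, or $0 < \varphi(u_\eta) \leq \varphi(u)/p$ for some $\eta$.
\end{lemma}

\begin{proof} Put $g_j = \varphi(T^ju)$. For a unit $i$, let
$h_i = \operatorname{diag}(i, i^{-1})$. We have
$$h_i^{-1}Th_i = T^{i^2}, \qquad T^i = U^{1/i}Sh_iU^{1/i}.$$
The first relation gives $g_{i^2j} = g_j$. So $\varphi(u_\eta)$ is unchanged when $\eta$ is
replaced by $\eta^{i^2}$. If $\eta$ has order at least $p^2$, there are at least
$p(p-1)/2 \geq p$ distinct such powers. So if $u_\eta \neq 0$ for such an $\eta$, we are done. We
may therefore assume $T^pu = u$.

The second relation gives $g_i = \chi(h_i)g_1$. If $g_1 + \dots + g_{p-1} = 0$, then
$\varphi(u_1) = \varphi(u)/p$, and we are done. Otherwise $g_1 \neq 0$, so $\chi(h_i)$ depends only
on $i$ modulo $p$. It is a character with nonzero sum, and hence $\chi = 1$. Consequently
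$\varphi(u_\eta)$ takes the same value at all primitive $p$-th roots of unity $\eta$. If this
value is zero, then $Tu = u$.

Suppose this value is positive. The vector $u$ is fixed by the subgroup generated by $B$ and
$T^p$, which is the stabilizer of $\lambda \in \mathbb P^1(\ZZ/p)$. Summing over its cosets shows
that
$$Su + \sum_{j=0}^{p-1}T^ju = Su + pu_1$$
is $G$-invariant. If $u_1$ were zero, then $u$ would be invariant, giving $u = u_1 = 0$. So the
$p$ numbers $\varphi(u_\eta)$ are all positive, and one of them is at most $\varphi(u)/p$.
\end{proof}

\subsection*{Proof of Theorem \ref{blocks}} We first work in $\cB$. Begin with the set $\cK$ of all
simple objects, whose weight is $\FPdim \cB$. We treat the primes $p \mid s$, $p \notin D$, one at
a time. At each stage $\cK$ is a nonempty set, defined by prescribing the eigenvalue of $\Theta_q$
for some of the primes $q$ already treated.

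Let $\pi$ be the corresponding product of spectral projections. By Lemma \ref{rho}, $\pi$ commutes
with $G_p$ on $\cU$ and on $\cU^\vee$. So Lemma \ref{dichotomy} applies to
$$u = \pi[R] = \sum_{V \in \cK}d(V)[P_V], \qquad \varphi = d.$$
The numbers $\varphi(u_\eta)$ are the weights of the subsets of $\cK$ on which $\Theta_p$ has a
given eigenvalue.

If the second alternative of the lemma holds, we replace $\cK$ by a nonempty such subset of weight
at most $w(\cK)/p$, and assign $p$ to $s_1$.

If $\rho(T_p)u = u$, we leave $\cK$ unchanged and assign $p$ to $s_2$. We must show that $p$ divides
$d(P_V)$ for $V \in \cK$. By Lemma \ref{rho} (iii), $\rho(T_p)$ is the identity on $\pi\cH$. Thus
both $\pi[R]$ and $d \circ \pi$ are fixed by $T_p$ and by $U_p$, and hence by $G_p$.

Put $l = n/n_p$, and choose $m > 0$ with $p \mid m$ and $m \equiv 1 \pmod l$. There is
$\gamma \in \Gamma(l)$ with $\gamma\lambda = v := (m,l)$, and its image in $G'$ lies in $G_p$. Since
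$\Pi_v = \rho(\gamma)\Pi\rho(\gamma)^{-1}$, we obtain
$$\pi\Pi_v\pi = \pi\Pi\pi.$$
Moreover $R_vz_\lambda = R_v$, because $R_ve_\lambda = R_ve_v = (R \otimes e)_v = R_v$. Let
$P = P_V$ with $V \in \cK$, and put $u' = W_{z_\lambda}[P]$, so that $\pi u' = u'$. By \eqref{W},
$$R_v(P_+ \otimes P^*_-) = \langle \Pi_vu', P\rangle = \langle \Pi u', P\rangle = d(P)^2.$$
Proposition \ref{congruence} (ii) now shows that $p$ divides $d(P)$.

\smallbreak When all these primes have been treated, choose a nonempty $\cK_\eta \subseteq \cK$. The
sets $\cK_{\eta\zeta}$ with $\zeta^{n_D} = 1$ are disjoint and contained in $\cK$. By Lemma
\ref{uniform} they have the same weight, so $w(\cK_\eta) \leq w(\cK)/n_D$. We assign to $s_1$ the
primes of $D$ that divide $s$. Then $w(\cK_\eta) \leq \FPdim \cB/s_1$, and $\cK_\eta$ satisfies (i)
and (iii).

Finally, $\cK_\eta$ is stable under $\sigma \otimes -$. Its image in $\cC$ has half its weight, and
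has all the required properties. \qed

\section{Application}\label{application}

\subsection*{Proof of Theorem \ref{main}} Let $\cC$ be a counterexample of smallest dimension $N$.
If $\cC_{\mathrm{int}} \neq \cC$, then its dimension is a proper divisor of $N$, by (T3). So
$\cC_{\mathrm{int}}$ is semisimple, and Lemma \ref{integral} gives $P_\one = \one$, a
contradiction. Hence $\cC$ is integral.

By Deligne's theorem \cite{D}, \cite[Section 9.11]{EGNO}, the M\"uger center of $\cC$ is the
representation category of a finite supergroup $G \ltimes Y$. Here $Y$ is an odd vector space, and
parity is given by a central element $z \in G$ with $z^2 = 1$, which acts on $Y$ as $-1$. The
dimension $|G|2^{\dim Y}$ of this category divides $N$. If $Y \neq 0$, then $z \neq 1$ and $4$
divides $N$. Hence $Y = 0$.

The M\"uger center then contains the Tannakian category $\Rep G_0$, where
$G_0 = G/\langle z\rangle$. The de-equivariantization of $\cC$ by $G_0$ is a braided finite tensor
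category of dimension $N/|G_0|$; see \cite[Section 4]{DGNO} and \cite[Lemma 6.2.4]{EGNO}. If
$G_0 \neq 1$, it is semisimple by minimality, and then so is its equivariantization $\cC$.
Therefore $G_0 = 1$, and the M\"uger center is $\Vect$ or $\sVect$.

\medbreak We may now apply Theorem \ref{blocks}. Since $N$ is square-free, it gives
$$\sum_{V \in \cK}d(V)\,\frac{d(P_V)}{s_2} \leq \frac Ns \leq 2,$$
where each quotient $d(P_V)/s_2$ is a positive integer.

Suppose $\cK = \{V\}$. Then $d(V)$ divides $d(P_V)$, by (i). If $d(V) = 2$, then $d(P_V) = s_2$
would be odd, which is impossible. So $V$ is invertible, and all composition factors of
$P_\one = V^* \otimes P_V$ are trivial. As $\Ext^1(\one, \one) = 0$, we get $P_\one = \one$, a
contradiction.

Hence $\cK = \{V, V'\}$, both objects are invertible, and $d(P_\one) = d(P_V) = s_2$ is odd. The
composition factors of $P_\one$ are $\one$ and $J = V^* \otimes V'$, and $J$ must occur, as before.
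Then $J \otimes V'$ occurs in $J \otimes P_V = P_{V'}$. So $J \otimes V' \simeq V$, that is,
$J^{\otimes 2} \simeq \one$.

It follows that the projective cover $P$ of $\one$ in the pivotal cover of $\cC$ has $s_2$
composition factors, each invertible of order dividing $4$. Its categorical dimension is thus a sum
of an odd number of fourth roots of unity, and is not zero. Then $\one$ is a direct summand of the
projective object $P \otimes P^*$. So $P = \one$, and $P_\one = \one$ in $\cC$. This contradiction
proves the theorem. \qed

\subsection*{Proof of Theorem \ref{prime}} By \cite[Corollary 8.30]{ENO2}, only semisimplicity
needs proof. Suppose that $\FPdim \cC = p$ and that $\cC$ is not semisimple. Then
$P_\one \neq \one$, so $\cC$ is integral by Lemma \ref{integral} and (T3).

Let $G$ be the group of invertible objects. The objects with invertible composition factors form a
tensor subcategory whose dimension is a multiple of $|G|$. So $|G|$ divides $p$. Since
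$p \geq |G|\,d(P_\one)$, we have $G = 1$. In particular $\cC$ has a pivotal cover $\cB$, of
dimension $2p$.

\medbreak The endomorphisms $\hat V_\mu$ of $L(\one)$ are the internal characters of the objects
$V \in \cB$. By \cite[Section 4]{Sh1}, they embed $\Gr(\cB)$ in $\End_\cZ(L(\one))$ as a subalgebra,
up to the order of the factors. Thus $\Gr(\cB)$ acts faithfully on $M = \Hom_\cB(R, L(\one))$,
which has dimension $2p$ by (T2) and (T5). Proposition \ref{Sinv} gives
$$\Tr_M([V]) = \tau(R_\lambda, V_\mu) = \tau(R_\mu, V_\lambda) \in 2p\ZZ,$$
where the last step uses $\hat R_\mu^2 = 2p\hat R_\mu$.

By faithfulness, $\sigma$ acts on $M$ as an involution different from $\pm 1$, so its trace is zero.
Its fixed space $M_+$ has dimension $p$. The quotient of $\Gr(\cB)$ by $\sigma - 1$ is the
subalgebra $\mathcal O \subseteq \Gr(\cC)$ with basis $b_0 = [\one], b_1, \dots, b_r$, the sums over
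the orbits of $(-)^{**}$ on the simple objects. It acts faithfully on $M_+$, and the traces of its
integral elements lie in $p\ZZ$. We have $r \geq 1$, since $\Ext^1(\one, \one) = 0$.

\medbreak Let $b$ be an element of smallest dimension $a$ among $b_1, \dots, b_r$. All powers of $b$
have trace divisible by $p$ on $M_+$. By Newton's identities, the characteristic polynomial of $b$
on $M_+$ is congruent modulo $p$ to $t^p - c$ for some integer $c$. So its roots are all congruent
modulo a prime above $p$. By faithfulness they include the eigenvalues of multiplication by $b$ on
$\mathcal O$, one of which is $a$. Therefore
$$\Tr_{\mathcal O}(b) \equiv (r+1)a \pmod p.$$

In the basis $(b_i)$, multiplication by $b$ has nonnegative integer entries. The diagonal entries
are at most $a$, and the one at $b_0$ is zero. Hence $0 \leq \Tr_{\mathcal O}(b) \leq ra$, and the
congruence gives $p \leq (r+1)a \leq 2ra$.

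On the other hand, $d(P_V) \geq 2$ for every nontrivial simple $V$, because $G = 1$. So
$p = \sum_V d(V)d(P_V) \geq 1 + 2ra$. This is a contradiction. \qed

\begin{remark} The conclusion of Theorem \ref{main} fails in every dimension divisible by $4$ or by
the cube of an odd prime. Counterexamples are obtained by tensoring Sweedler's Hopf algebra, or a
small quantum group $u_q(\mathfrak{sl}_2)$, with a group algebra. We leave open the remaining
dimensions that are not square-free. They include the dimension of the Drinfeld double of any Hopf
algebra of odd square-free dimension greater than $1$. A positive answer for all of them would
therefore settle Question \ref{question} in odd dimension. \end{remark}

\begin{thebibliography}{MSWY}

\bibitem[A]{A} N. Andruskiewitsch, \emph{About finite dimensional Hopf algebras}, Contemp. Math.
\textbf{294} (2002), 1--57.

\bibitem[BYZ]{BYZ} J. Bao, Z. Yu and Y. Zheng, \emph{On quasi-triangular Hopf algebras of
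square-free dimensions}, arXiv:2611.25676.

\bibitem[BZN]{BZN} D. Ben-Zvi and D. Nadler, \emph{Secondary traces}, arXiv:1305.7177.

\bibitem[Be]{Be} F. R. Beyl, \emph{The Schur multiplicator of $\SL(2,\ZZ/m\ZZ)$ and the congruence
subgroup property}, Math. Z. \textbf{191} (1986), 23--42.

\bibitem[BN]{BN} A. Brugui\`eres and S. Natale, \emph{Exact sequences of tensor categories}, Int.
Math. Res. Not. (2011), 5644--5705.

\bibitem[CW]{CW} M. Cohen and S. Westreich, \emph{Characters and a Verlinde-type formula for
symmetric Hopf algebras}, J. Algebra \textbf{320} (2008), 4300--4316.

\bibitem[D]{D} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002),
227--248.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion
categories I}, Selecta Math. \textbf{16} (2010), 1--119.

\bibitem[E1]{E1} P. Etingof, \emph{On Vafa's theorem for tensor categories}, Math. Res. Lett.
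\textbf{9} (2002), 651--657.

\bibitem[E2]{E2} P. Etingof, \emph{Frobenius--Perron dimensions of integral $\ZZ_+$-rings and
applications}, arXiv:1812.06556.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories},
Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych and V. Ostrik, \emph{An analogue of Radford's $S^4$
formula for finite tensor categories}, Int. Math. Res. Not. (2004), 2915--2933.

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of
Math. \textbf{162} (2005), 581--642.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J.
\textbf{4} (2004), 627--654.

\bibitem[GR]{GR} A. M. Gainutdinov and I. Runkel, \emph{Projective objects and the modified trace in
factorisable finite tensor categories}, arXiv:1703.00150.

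\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius--Schur
indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.

\bibitem[Ki]{Ki} A. Kirillov, Jr., \emph{String-net model of Turaev--Viro invariants},
arXiv:1106.6033.

\bibitem[MSWY]{MSWY} L. M\"uller, C. Schweigert, L. Woike and Y. Yang, \emph{The Lyubashenko modular
functor for Drinfeld centers via non-semisimple string-nets}, arXiv:2312.14010.

\bibitem[N]{N} S. Natale, \emph{$R$-matrices and Hopf algebra quotients}, arXiv:math/0605731.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized
Frobenius--Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), 1--46.

\bibitem[Sh1]{Sh1} K. Shimizu, \emph{The monoidal center and the character algebra}, J. Pure Appl.
Algebra \textbf{221} (2017), 2338--2371.

\bibitem[Sh2]{Sh2} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor
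categories}, Adv. Math. \textbf{355} (2019), 106778.

\bibitem[SZ]{SZ} Y. Sommerh\"auser and Y. Zhu, \emph{Hopf algebras and congruence subgroups}, Mem.
Amer. Math. Soc. \textbf{219} (2012), no. 1028.

\bibitem[WZ]{WZ} J. Wu and K. Zhou, \emph{Splitting property of quasitriangular Hopf algebras},
arXiv:2501.15401.

\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$ are trivial},
arXiv:2611.39864.

\bibitem[Z]{Z} Y. Zhu, \emph{Hopf algebras of prime dimension}, Int. Math. Res. Not. (1994), 53--59.

\end{thebibliography}

\end{document}
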